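# Minimax extremal quantile regression by multilevel kernel smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the known rates for nonparametric extremal quantile regression, the cost of smoothing over the covariate and the cost of moving into the tail are added together. We show that this is avoidable. For a smoothness class containing the standard tail families with covariate-dependent parameters, we determine the exact minimax rate for conditional quantiles, from central levels to levels beyond the sample, whenever the extreme-value index exceeds $-1/2$. The rate is polynomially faster than the known ones. It is attained by an estimator that uses a different bandwidth at each quantile level. This estimator satisfies the limit theorem of Daouia, Gardes and Girard with much larger bandwidths, at rates arbitrarily close to the minimax rate.

## 1. Known results and what is new

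Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, and let $g$ be the density of $X$. Write $\bar F(y|x)$ and $f(y|x)$ for the conditional survival function and density, and put
$$q(\alpha|x)=\inf\{y:\bar F(y|x)\le\alpha\},\qquad a(\alpha|x)=\alpha/f(q(\alpha|x)|x).$$

Daouia, Gardes and Girard [1, Theorem 1] assume the von Mises condition $\bar F\bar F''/(\bar F')^2\to\gamma(x)+1$. They let $\alpha\to0$ and $h\to0$ with
$$nh^p\alpha\to\infty,\qquad nh^p\alpha\,(h\vee\mathrm{osc})^2\to0,\tag{1}$$
where osc is the relative oscillation of the conditional tail over the window. For $0<\tau_d<\dots<\tau_1\le1$, their estimator with kernel $K$ and bandwidth $h$ satisfies
$$\Big\{\frac{\sqrt{nh^p\alpha}}{a(\alpha|x)}\big(\hat q(\tau_i\alpha|x)-q(\tau_i\alpha|x)\big)\Big\}_{i\le d}\Rightarrow N\Big(0,\frac{\|K\|_2^2}{g(x)}\Sigma\Big),\qquad \Sigma_{ii'}=\frac{(\tau_i\tau_{i'})^{-\gamma(x)}}{\tau_i\vee\tau_{i'}}.\tag{2}$$
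They also estimate $\gamma(x)$ and extrapolate to smaller levels.

Suppose the von Mises remainder at level $\alpha$ has order $\alpha^\rho$, and measure quantile errors in units of $a(\alpha|x)$. The best rates I know are the following.

- Condition (1) limits the quantile error to $(n\alpha)^{-1/(2+p)}$. With the further condition $nh^p\alpha^{1+2\rho}\to0$ required in [1, Theorem 3], it limits the error for $\gamma(x)$ to $n^{-1/(2+p+1/\rho)}$.
- Daouia, Stupfler and Usseglio-Carleve [2] use two derivatives, for $\gamma(x)>0$ and mixing data. Optimal tuning gives $(n\alpha)^{-2/(4+p)}$ and $n^{-1/(2+p/2+1/\rho)}$, up to logarithms.
- Yoshida [3] obtains $(n\alpha)^{-s/(2s+1)}$ with $s$ derivatives, for $p=1$ and constant $\gamma>0$.

The recent confidence bands of Li and Peng [4] also use a single bandwidth and threshold. Without covariates, the minimax rate for $\gamma$ is $n^{-1/(2+1/\rho)}$ [7, 8]. Covariate-free rates have been recovered in semiparametric location-scale models, where the shape of the tail does not depend on $x$ [5, 6].

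Here the whole tail, including its index, may depend on $x$. Our results cover all $\gamma(x)>-1/2$. To illustrate them, let $\gamma(x)\ge0$ and $s\ne\rho p$, and suppose the von Mises remainder is $O(\alpha^\rho)$ in the Hölder norm $C^s$.

1. The minimax rate for $\gamma(x)$ is
$$n^{-1/(2+\max\{p/s,\;1/\rho\})}.$$
The sum of the two costs becomes their maximum. This is the slower of the ordinary regression rate [9] and the covariate-free tail rate. For $s=2$, $p=3$, $\rho=1/2$, the exponents $1/7$ of [1] and $2/11$ of [2] become $1/4$.
2. If $s>\rho p$ and $\alpha\ge n^{-1/(2\rho+1)}$, the minimax quantile error is $(n\alpha)^{-s/(2s+p)}\alpha^{\rho p/(2s+p)}$. Our estimator satisfies (2) with the bias condition in (1) replaced by $nh^p\alpha\,(h^s\alpha^\rho)^2\to0$. At the smallest of these levels, this only requires $h\to0$.
3. If $s<\rho p$, quantiles beyond the sample can be estimated at the ordinary regression rate $n^{-s/(2s+p)}$, up to an explicit and necessary logarithmic factor.

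We also treat a weaker smoothness assumption, under which the additive exponent is minimax. This identifies the assumption responsible for the gain.

The method borrows the telescoping idea of sparse grids and multilevel Monte Carlo [11, 12] and applies it to Pickands' functional [10]. It is combined with a one-step correction [13] in the form of a recentred influence function [14].

## 2. Model and results

We estimate at $x=0$. Let $\mathcal X=[-1,1]^p$. For $s>0$, let $\|\cdot\|_s$ be the Hölder norm on $\mathcal X$: the sum of the sup norms of the derivatives of order $<s$ and the $(s-\lceil s\rceil+1)$-Hölder seminorms of those of order $\lceil s\rceil-1$.

Fix $\bar\alpha\in(0,1)$, $L>2^p$, $\rho>0$ and $\lambda\in[0,\rho]$. Put $Q(t,x)=q(\bar\alpha e^{-t}|x)$ for $t\ge0$. Let $\mathcal P$ be the class of laws satisfying the following on $\mathcal X$.

**(H1)** $1/L\le g\le L$.

**(H2)** For a measurable function $r$,
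$$A(t,x):=\partial_tQ(t,x)=A(0,x)\exp\Big\{\gamma(x)t+\int_0^t r(u,x)\,du\Big\},$$
and $\|Q(0,\cdot)\|_s$, $\|\log A(0,\cdot)\|_s$, $\|\gamma\|_s$ are at most $L$.

**(H3)** $\|r(t,\cdot)\|_\infty\le Le^{-\rho t}$ and $\|r(t,\cdot)\|_s\le Le^{-\lambda t}$.

Note that $A(t,x)=a(\bar\alpha e^{-t}|x)$. When $\bar F$ is twice differentiable, $\partial_t\log A=\bar F\bar F''/(\bar F')^2-1$. So $r$ is exactly the remainder in the von Mises condition.

**The standard examples have $\lambda=\rho$.** In a location-scale model, $r$ does not depend on $x$. For a varying shape, write $\alpha=\bar\alpha e^{-t}$ and suppose
$$A(t,x)=\alpha^{-\gamma(x)}\Phi(\alpha^{\varrho(x)},\zeta(x)),$$
where $\gamma,\varrho,\zeta\in C^s$, $\varrho>0$, and $\Phi$ is positive and smooth up to $0$ in its first argument. Then $r=-\varrho\alpha^{\varrho}\,\partial_1\log\Phi(\alpha^\varrho,\zeta)$. Hence (H3) holds with $\lambda=\rho$ for every $\rho<\min\varrho$, and for $\rho=\varrho$ if $\varrho$ is constant. This covers the generalized Pareto, generalized extreme-value, Burr, Student and beta families with all parameters $C^s$ in $x$. For the last two, apply the inverse function theorem with $\bar\alpha$ small.

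**The rate.** Fix $\gamma_0\in(-L,L)$ and let
$$\mathcal P_n=\{P\in\mathcal P:|\gamma(0)-\gamma_0|\le(\log n)^{-2}\}.$$
Put $\gamma_\pm=\max(\pm\gamma_0,0)$ and
$$\kappa=\frac{s}{2s+p},\qquad\theta=\frac{s-\lambda p}{2s+p},\qquad\omega=\max(\theta,\gamma_-),\qquad J_*=\frac{\kappa\log n}{\rho+\omega}.$$
The target level $\beta=\beta_n$ is any sequence in $[n^{-C_0},\bar\alpha e^{-3}]$, where $C_0$ is an arbitrary constant. Write $\log(\bar\alpha/\beta)=t_0+k$, with $t_0\in[1,2)$ and $k\ge2$ an integer. Set
$$m_*=\min(k,\lfloor J_*\rfloor),\qquad G_j=\sum_{i=j}^k(i-j+1)e^{\gamma_0i}\quad(0\le j\le k),$$
$$R_n=R_n(\beta)=n^{-\kappa}\times\begin{cases}G_0,&\theta<\gamma_-,\\ m_*^{1-\kappa}G_0,&\theta=\gamma_-,\\ e^{\theta m_*}G_{m_*},&\theta>\gamma_-.\end{cases}$$
Direct summation gives
$$G_j\asymp e^{\gamma_+k-\gamma_-j}(k-j+1)^{\iota},\tag{3}$$
where $\iota=1,2,0$ according as $\gamma_0>0$, $\gamma_0=0$, $\gamma_0<0$.

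Section 3 defines estimators $\hat q(\beta)$ and $\hat\gamma$. They use $(s,\rho,\lambda,L,\bar\alpha)$ but not $\gamma_0$. They also use a maximal bandwidth $h$, which in Theorem 1 is the constant $h_\circ$ of Section 3.

**Theorem 1 (minimax rates).**

(a) For every $\gamma_0$,
$$\lim_{z\to\infty}\limsup_n\sup_{P\in\mathcal P_n}P\big(|\hat q(\beta)-q(\beta|0)|>zR_n\big)=0.$$

(b) If $\gamma_0>-1/2$, there is $c>0$ such that
$$\liminf_n\inf_{T}\sup_{P\in\mathcal P_n}P\big(|T-q(\beta|0)|\ge cR_n\big)\ge1/4,$$
where the infimum is over all estimators.

(c) Suppose $\gamma_0\ge0$ or $\theta>\gamma_-$. Then (a) and (b) hold for the target $\gamma(0)$ and the estimator $\hat\gamma$, with $R_n$ replaced by
$$r_n=n^{-1/\chi}(\log n)^{(1-\kappa)\mathbf 1\{s=\lambda p\}},\qquad\chi=2+\frac ps+\frac{(1-\lambda p/s)_+}{\rho}.$$

Thus $\chi=2+p/s+1/\rho$ when $\lambda=0$, and every $\lambda>0$ gives a polynomial improvement.

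Let $K$ be a bounded density supported in the unit ball. Let $K^*$ be its equivalent kernel for local polynomials of degree $<s$, defined in Section 3. We have $K^*=K$ if $s\le1$, or if $s\le2$ and $K$ is symmetric.

**Theorem 2 (asymptotic normality).** Let $P\in\mathcal P$ have $\gamma(0)=\gamma_0>-1/2$ and $g$ continuous at $0$. Let $h=h_n\to0$.

(a) Let $\alpha\to0$ with $\tau_d\alpha\ge e^{-J_*}$, and suppose
$$nh^p\alpha\to\infty,\qquad\sqrt{nh^p\alpha}\;\alpha^{\gamma_0}R_n(\alpha)\to0.$$
Then (2) holds at $x=0$, with $K^*$ in place of $K$. When $\theta>\gamma_-$, the second condition is equivalent to $nh^p\alpha\,(h^s\alpha^\lambda)^2\to0$.

(b) For a general level $\beta$, put $N=nh^pe^{-m_*}$ and $\bar\sigma_n=G_{m_*}/\sqrt N$. If $\sqrt N/(k-m_*+1)\to\infty$ and $R_n=o(\bar\sigma_n)$, then
$$(\hat q(\beta)-q(\beta|0))/\sigma_n\Rightarrow N(0,1).$$
Here $\sigma_n$ is given by (17), and $\sigma_n\asymp\bar\sigma_n$ with probability tending to one. For any $u_n\to\infty$ with $u_n\le\log n$, the $h$ defined by $\bar\sigma_n=u_nR_n$ satisfies all these conditions.

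**Scope.** Conditions (H2) and (H3) are quantitative assumptions not made in [1, Theorem 1], and $\rho>0$ excludes Gaussian errors. I do not claim optimality for $\gamma_0\le-1/2$, or adaptation to $(s,\rho,\lambda)$.

**Conventions.** Inequalities are asserted for all large $n$. Constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters, and not on $n$, $j$, $\beta$ or $P\in\mathcal P_n$.

## 3. The estimator

### Coordinates

Put $t_j=t_0+j$ and $\alpha_j=\bar\alpha e^{-t_j}$, so that $\alpha_k=\beta$. Define functions of $x$ by
$$Q_j=Q(t_j,\cdot),\qquad A_j=A(t_j,\cdot),\qquad S_j=Q_j-Q_{j-1},\qquad\gamma_j=\log(S_j/S_{j-1}),$$
where $j\ge1$ for $S_j$ and $j\ge2$ for the Pickands functional $\gamma_j$. For a sequence $\ell=(\ell_j)_{j\ge1}$, write
$$\nabla_1\ell=\ell_1,\qquad\nabla_2\ell=\ell_2-\ell_1,\qquad\nabla_j\ell=\ell_j-2\ell_{j-1}+\ell_{j-2}\quad(j\ge3).$$
Let $\vartheta_0=Q_0$ and $\vartheta_j=\nabla_j\log S$ for $j\ge1$. Thus $\vartheta_2=\gamma_2$ and $\vartheta_j=\gamma_j-\gamma_{j-1}$ for $j\ge3$. Summing twice gives the exact identity
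$$Q_k=\Psi(\vartheta_0,\dots,\vartheta_k):=\vartheta_0+\sum_{i=1}^k\exp\Big\{\vartheta_1+\sum_{j=2}^i(i-j+1)\vartheta_j\Big\}.\tag{4}$$

Only a fraction of order $e^{-j}$ of the data is informative about $\vartheta_j$. On the other hand, $\vartheta_j$ has Hölder norm $O(e^{-\lambda j})$, so it can be smoothed over a wide window. We therefore smooth each $\vartheta_j$ with its own bandwidth.

Fix
$$\epsilon=\frac{\kappa\rho}{5(\rho+L)},\qquad\eta=\frac{\epsilon\rho}{6\kappa}.$$
Choose $h_\circ\in(0,1]$ so that $\|\gamma\|_s\le L$ implies $|\gamma(x)-\gamma(0)|\le\eta/2$ on $\mathcal U=[-h_\circ,h_\circ]^p$. Any quantity below that is undefined, for example because a cell is empty, is given an arbitrary value.

### Step 1: a pilot

This step uses only the first $\lfloor n/\log n\rfloor$ observations. Let $h_j^0=(e^{(1+2\lambda)j}/n)^{1/(2s+p)}$. At level $j$, split $\mathcal U$ into $\lceil1/h_j^0\rceil^p$ congruent *cubes*, and split each cube into $\nu^p$ congruent *cells*. Here $\nu=\nu(s,p)$ is so large that every polynomial of degree $<s$ oscillates on a cell by at most half its sup norm on the cube. Such a $\nu$ exists by equivalence of norms.

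If a cell $I$ contains $N_I$ pilot points, let $\mathrm{qu}_I(z_i)$ be the $\lceil N_I\alpha_j\rceil$-th largest of the numbers $z_i$ with $X_i\in I$. Given functions $\mu$ and $\sigma>0$, define $\tilde Q_j=\mu+\sigma\hat\pi$ on each cube, where $\hat\pi$ is a measurably selected polynomial of degree $<s$ minimizing
$$\max_{I\subset\text{cube}}\Big|\mathrm{qu}_I\Big(\frac{Y_i-\mu(X_i)}{\sigma(X_i)}-\pi(X_i)\Big)\Big|.\tag{5}$$

The functions $\mu,\sigma$ are chosen recursively, for $0\le j\le\kappa\log n/\rho+1$. Write $\tilde S_j=\tilde Q_j-\tilde Q_{j-1}$ and $\tilde\gamma_j=\log(\tilde S_j/\tilde S_{j-1})$. Let $b\ge3$ be the integer constant chosen in Section 5.

- For $j\le b$, take $\mu=0$ and $\sigma=1$.
- For $u\in\{b,2b,\dots\}$ and $u<j\le u+b$, take $\mu=\tilde Q_u+\tilde S_u\sum_{i=1}^{j-u}e^{i\tilde\gamma_u}$ and $\sigma=\tilde S_u$.

Repeat the construction with $t_0$ replaced by $t_0+n^{-2\epsilon}$, obtaining $\tilde Q_j^+$. Set $\tilde A_j=n^{2\epsilon}(\tilde Q_j^+-\tilde Q_j)$.

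### Step 2: tuning

Let $\bar\gamma=\tilde\gamma_{j_0}(0)$, where $j_0=\lfloor\kappa\log n/(\rho+L)\rfloor$, and let $\bar\gamma_-=\max(-\bar\gamma,0)$. Let $J$ be the integer nearest to $\kappa\log n/(\rho+\max(\theta,\bar\gamma_-))$, and put $m=\min(k,J)$. Put $M=m$ if $|\theta-\bar\gamma_-|\le1/\log n$, and $M=1$ otherwise. Define
$$h_j=\Big(\frac{e^{(1+2\lambda)j}}{nM}\Big)^{1/(2s+p)},\qquad v_j=(nM)^{-\kappa}e^{\theta j}.$$
These satisfy
$$e^{-\lambda j}h_j^s=v_j,\qquad e^j/(nh_j^p)=Mv_j^2.\tag{6}$$

### Step 3: multilevel smoothing

For each of the remaining $n'\sim n$ observations $(X,Y)$ with $X\in\mathcal U$, form
$$Z_j=\tilde A_j(X)\Big(\frac{\mathbf 1\{Y>\tilde Q_j(X)\}}{\alpha_j}-1\Big),\qquad T_j=\log\tilde S_j(X)+\frac{Z_j-Z_{j-1}}{\tilde S_j(X)},$$
$$V_0=\tilde Q_0(X)+Z_0,\qquad V_j=\nabla_jT\quad(j\ge1).$$
Write $V_{ij}$ for the value of $V_j$ at observation $i$.

Let $\psi$ be the vector of monomials of degree $<s$. The local polynomial weights with bandwidth $h'$ are
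$$W_i(h')=\frac{\psi(0)^\top\hat\Gamma^{-1}(K\psi)(X_i/h')}{n'h'^p},\qquad\hat\Gamma=\frac1{n'h'^p}\sum_i(K\psi\psi^\top)(X_i/h').$$
With $\Gamma=\int K\psi\psi^\top$, the equivalent kernel is $K^*=\psi(0)^\top\Gamma^{-1}\psi K$. Given a maximal bandwidth $h\le h_\circ$, set
$$\hat\vartheta_j=\sum_iW_i(h_j\wedge h)V_{ij}\quad(j\le m),\qquad\hat\vartheta_j=0\quad(j>m),\qquad\hat q(\beta)=\Psi(\hat\vartheta_0,\dots,\hat\vartheta_k).$$
Finally, $\hat\gamma=\sum_{j=2}^J\hat\vartheta_j$, computed with $\beta=n^{-1/\rho}$ so that $m=J$.

## 4. Preliminaries

We may write $Y_i=q(U_i|X_i)$, with $U_i$ uniform on $(0,1)$ and independent of $X_i$. Then $\{Y_i>y\}=\{U_i<\bar F(y|X_i)\}$. Since $Q$ is strictly increasing in $t$, we have $\bar F(Q(t,x)|x)=\bar\alpha e^{-t}$ for $t>0$.

Because $0\le\omega\le L$, the definition of $J_*$ gives
$$n^{-\kappa}e^{\theta j}\le n^{-\kappa}e^{\omega j}\le e^{-\rho J_*}\le n^{-5\epsilon}\qquad(0\le j\le J_*).\tag{7}$$
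By (6) and $\lambda\le\rho$, it follows that $h_j\le h_j^0\le1$. These bounds hold up to constants for $j\le J_*+1$.

**Lemma 1.** We have $S_j(x)\asymp A_j(x)\asymp e^{\gamma(x)j}$. The functions $A_0$, $A_j/S_j$ and $A_{j-1}/S_j$ are uniformly bounded in $\|\cdot\|_s$. Moreover,
$$\|\gamma_j-\gamma\|_\infty,\ \|\vartheta_j\|_\infty\lesssim e^{-\rho j},\qquad\|\gamma_j-\gamma\|_s,\ \|\vartheta_j\|_s\lesssim e^{-\lambda j}.$$

*Proof.* The first claim follows from $\int_0^\infty|r|\,dt\le L/\rho$ and $|\partial_t\log A|\le2L$.

For $j\ge2$, let $r_v^*=\int_0^vr(t_{j-2}+w,\cdot)\,dw$. Then
$$\gamma_j=\log\int_1^2e^{\gamma v+r_v^*}dv-\log\int_0^1e^{\gamma v+r_v^*}dv.$$
With $r^*$ replaced by $0$, the right side equals $\gamma$. In each of the norms $\|\cdot\|_\infty$ and $\|\cdot\|_s$, composition with $\exp$ is Lipschitz on bounded sets. The same holds for $\log$ on bounded sets of functions bounded away from zero. So (H3) gives the bounds on $\gamma_j-\gamma$, and hence those on $\vartheta_j$ for $j\ge3$.

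In the same way, $S_j/A_j$ and $S_j/A_{j-1}$ are integrals of exponentials of functions uniformly bounded in $\|\cdot\|_s$. The bounds for $A_0,\vartheta_0,\vartheta_1,\vartheta_2$ follow from (H2). ∎

**Lemma 2.** Suppose $|J-J_*|\le1$ and $m=\min(k,J)$. Suppose $M=m$ if $\theta=\gamma_-$, and $M=1$ otherwise. Then:

(i) $\sum_{j\le m}G_jv_j\asymp R_n$ and $M\sum_{j\le m}G_j^2v_j^2\asymp R_n^2$.

(ii) $G_jn^{-\kappa}e^{\omega j}\lesssim R_n$ for $j\le m$.

(iii) $\sum_{m<j\le k}G_je^{-\rho j}\lesssim R_n$.

(iv) $R_n\lesssim G_m(\log n)^3n^{-5\epsilon}$.

(v) If $\gamma_0>-1/2$, then $\sum_{j\le m}G_je^{j/2}\lesssim G_me^{m/2}$.

*Proof.* Since $|m-m_*|\le1$, we may replace $m_*$ by $m$ in $R_n$. Use (3) and the inequality $k-j+1\le(m-j+1)(k-m+1)$. The sum $\sum_{j\le m}G_je^{\theta j}$ has the order of

- its first term if $\theta<\gamma_-$,
- $m$ times its first term if $\theta=\gamma_-$,
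- its last term if $\theta>\gamma_-$.

The same holds for the sum of squares. This proves (i). Replacing $\theta$ by $1/2$ proves (v).

If $\theta>\gamma_-$, then (ii) follows from (i). Otherwise $\omega=\gamma_-$ and $G_je^{\omega j}\lesssim G_0$, which again gives (ii).

The sum in (iii) is empty unless $m=J$. In that case it is $\lesssim G_me^{-\rho m}\asymp G_mn^{-\kappa}e^{\omega m}$, and (ii) applies.

Finally, $G_0\lesssim m^2e^{\gamma_-m}G_m$, so $R_n\lesssim m^3n^{-\kappa}e^{\omega m}G_m$. Now (7) gives (iv). ∎

## 5. Accuracy of the pilot

Put $\delta_j=n^{\epsilon-\kappa}e^{\omega j}$. By (7), $\delta_j\lesssim n^{-4\epsilon}$ for $j\le J_*+1$.

**Proposition 3.** With probability tending to one, uniformly over $\mathcal P_n$, we have
$$|\tilde Q_j-Q_j|\le\delta_jA_j,\qquad|\tilde A_j/A_j-1|\lesssim n^{-2\epsilon}\tag{8}$$
on $\mathcal U$ for all $0\le j\le J_*+1$, and $(J,M)$ satisfies the hypotheses of Lemma 2.

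*Proof.* **A good event.** Let $w_j=(\log n)^2n^{-\kappa}e^{\theta j}$. For a cell $I$ at level $j$, let $U_I$ be the $\lceil N_I\alpha_j\rceil$-th smallest $U_i$ among the pilot points in $I$.

Cells have side $\asymp h_j^0$, so $\alpha_j\mathbb EN_I\asymp(\log n)^3/w_j^2$. By (7), this is at least a positive power of $n$. There are $O(n\log n)$ cells in all. Apply Chernoff's inequality first to $N_I$, and then conditionally to the number of $U_i$ below $\alpha_je^{\pm w_j}$. Outside an event of probability $O(n\log n)\,e^{-c(\log n)^3}$, we get $|\log(U_I/\alpha_j)|\le w_j$ for every cell at every level. Hence
$$|q(U_I|x)-Q_j(x)|\le2w_jA_j(x)\qquad(x\in\mathcal U).\tag{9}$$
The rest of the proof is deterministic on this event. In particular, $\mu$ and $\sigma$ may depend on the data.

**One fit.** Suppose that, on a cube, some polynomial $\pi_0$ of degree $<s$ satisfies
$$\Big|\frac{Q_j-\mu}\sigma-\pi_0\Big|+\frac{2w_jA_j}\sigma\le z.\tag{10}$$
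We claim that $|\tilde Q_j-Q_j|\le5z\sigma$ on that cube.

By (9) and the monotonicity of $q(\cdot|x)$, the residual in (5) at $\pi_0$ is at least $-z$ when $U_i\le U_I$. It is at most $z$ when $U_i\ge U_I$. So criterion (5) is at most $z$ at $\pi_0$.

Let $\pi$ be any polynomial at which the criterion is at most $z$. The map $\mathrm{qu}_I$ is monotone and commutes with adding constants. Hence $\pi-\pi_0$ can be neither greater than $2z$ throughout a cell nor less than $-2z$ throughout a cell. By continuity, each cell contains a point where $|\pi-\pi_0|\le2z$. The choice of $\nu$ now gives
$$\sup|\pi-\pi_0|\le2z+\tfrac12\sup|\pi-\pi_0|,$$
so $\sup|\pi-\pi_0|\le4z$. Since the criterion is continuous, a minimizer exists, and the claim follows.

**The recursion.** Let $E_j=\sup_{\mathcal U}|\tilde Q_j-Q_j|/A_j$ and $\bar E_u=\max(E_{u-2},E_{u-1},E_u)$. Below, $C_b$ may depend on $b$, whereas $C$ and $C_1$ depend only on $L$ and $\rho$.

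For $j\le b$, we have $\|Q_j\|_s\le C_b$. Taking a Taylor polynomial for $\pi_0$ gives $E_j\le C_bw_j$.

Now let $u\in\{b,2b,\dots\}$ and $u<j\le u+b$. Assume inductively that $\bar E_u\le n^{-\epsilon}$. By Lemma 1,
$$|\tilde Q_u-Q_u|/\tilde S_u+|S_u/\tilde S_u-1|+|\tilde\gamma_u-\gamma_u|\le C\bar E_u.$$
Define
$$D_j=\frac{Q_j-Q_u}{S_u}-\sum_{i=1}^{j-u}e^{i\gamma_u}=\sum_{i=1}^{j-u}\big(e^{\gamma_{u+1}+\dots+\gamma_{u+i}}-e^{i\gamma_u}\big).$$
Lemma 1 gives $\|D_j\|_s\le C_be^{-\lambda j}$. So on each cube, $D_j$ is within $C_be^{-\lambda j}(h_j^0)^s\le C_bw_j$ of a polynomial of degree $<s$. Also,
$$\frac{Q_j-\mu}\sigma-D_j=\frac{Q_u-\tilde Q_u}{\tilde S_u}+\Big(\frac{S_u}{\tilde S_u}-1\Big)\frac{Q_j-Q_u}{S_u}+\sum_{i=1}^{j-u}\big(e^{i\gamma_u}-e^{i\tilde\gamma_u}\big).$$

On $\mathcal U$ we have $|\gamma-\gamma_0|\le\eta$. For $i\le b\le u$ we have $i|\gamma_u-\gamma|\le Cbe^{-\rho b}\le C$. Thus both $S_{u+i}/S_u$ and $e^{i\gamma_u}$ are at most $Ce^{(\gamma_++\eta)i}$. It follows that (10) holds with
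$$z=Cb^2e^{(\gamma_++\eta)(j-u)}\bar E_u+C_bw_j.$$
Since $\sigma/A_j\le Ce^{-(\gamma_0-\eta)(j-u)}$ and $\gamma_+-\gamma_0=\gamma_-$, we obtain
$$E_j\le C_1b^2e^{(\gamma_-+2\eta)b}\bar E_u+C_bw_j.$$

Choose $b$ so that $C_1b^2\le e^{\eta b}$. Iterating over the blocks gives
$$E_j\lesssim\sum_{i\le j}e^{(\gamma_-+3\eta)(j-i)}w_i\lesssim(\log n)^3n^{-\kappa}e^{(\omega+3\eta)j}.$$
Since $j\le\kappa\log n/\rho+1$, we have $e^{3\eta j}\lesssim n^{\epsilon/2}$. Hence $E_j\le\delta_j\le n^{-\epsilon}$, which closes the induction.

**The remaining claims.** The same argument applies to $\tilde Q_j^+$. Using $|\partial_t\log A|\le2L$, we get
$$|\tilde A_j/A_j-1|\lesssim n^{2\epsilon}\delta_j+n^{-2\epsilon}\lesssim n^{-2\epsilon}.$$
Finally, $j_0\le J_*$, so $|\bar\gamma-\gamma(0)|\lesssim\delta_{j_0}+e^{-\rho j_0}\lesssim n^{-4\epsilon}$. Therefore $|\bar\gamma-\gamma_0|\le2(\log n)^{-2}$. This gives $|J-J_*|\le1/2+o(1)$ and the required value of $M$. ∎

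## 6. Upper bounds

Condition on a pilot sample for which the conclusions of Proposition 3 hold.

**Lemma 4.** For $x\in\mathcal U$ and $j,j'\le m$,
$$|\mathbb E[V_j|X=x]-\vartheta_j(x)|\lesssim n^{-\epsilon-\kappa}e^{\omega j},\qquad|\mathrm{Cov}(V_j,V_{j'}|X=x)|\lesssim e^{\min(j,j')}.$$

*Proof.* Put $y=(\tilde Q_j-Q_j)/A_j$ at $x$, so that $|y|\le\delta_j$. Then $\tilde Q_j(x)=Q(t_j+w,x)$ for some $w=y+O(y^2)$. Thus
$$\bar F(\tilde Q_j(x)|x)/\alpha_j=e^{-w}=1-y+O(y^2).\tag{11}$$
Together with (8), this gives
$$\mathbb E[Z_j|X=x]=Q_j-\tilde Q_j+O(A_j\delta_jn^{-2\epsilon}).$$
Consequently,
$$\mathbb E[T_j|X=x]=\log\tilde S_j+\frac{S_j-\tilde S_j}{\tilde S_j}+O(\delta_jn^{-2\epsilon})=\log S_j+O(\delta_jn^{-2\epsilon}).$$
Since $\delta_j$ is nondecreasing, the first claim follows.

Given $X=x$, the variable $V_j$ is a constant plus a linear combination, with bounded coefficients, of
$$I_l=\mathbf 1\{U<\bar F(\tilde Q_l(x)|x)\}/\alpha_l,\qquad\max(j-3,0)\le l\le j.$$
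By (11), $\mathbb EI_l\lesssim1$ and $\mathbb EI_lI_{l'}\lesssim e^{\min(l,l')}$. This proves the second claim. ∎

**The weights.** Let $h'\le h_\circ$. By (H1), $\mathbb E\hat\Gamma\succeq\Gamma/L$, which is positive definite. The entries of $\hat\Gamma$ have bounded means and variances $O(1/(nh'^p))$. By Chebyshev's inequality, outside an event of probability $O(1/(nh'^p))$,
$$\max_i|W_i(h')|\lesssim\frac1{nh'^p},\qquad\sum_i|W_i(h')|\lesssim1,\qquad\sum_iW_i(h')\pi(X_i)=\pi(0)\tag{12}$$
for all polynomials $\pi$ of degree $<s$.

In both theorems $nh^p\to\infty$. Also $\sum_{j\le m}1/(nh_j^p)\to0$, by (6) and (7). So, with probability tending to one, (12) holds for $h$ and for all $h_j\wedge h$ with $j\le m$. Condition also on such a design.

**Bias.** Write
$$\Delta_j:=\hat\vartheta_j-\vartheta_j(0)=B_j+\xi_j,$$
where $B_j$ is the conditional mean. For $j\le m$, Taylor's formula, (6), (12) and Lemmas 1 and 4 give
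$$|B_j|\lesssim v_j+n^{-\epsilon-\kappa}e^{\omega j}.$$
For $j>m$, we have $\xi_j=0$ and $|B_j|\lesssim e^{-\rho j}$. Lemma 2(i)–(iii) and (7) yield
$$\sum_{j\le k}G_j|B_j|\lesssim R_n,\qquad\max_{j\le k}|B_j|\lesssim n^{-5\epsilon}.\tag{13}$$

**Variance.** Let $s_j^2=e^j/(n(h_j\wedge h)^p)$. Lemma 4, (12) and the Cauchy–Schwarz inequality give
$$|\mathrm{Cov}(\xi_j,\xi_{j'})|\lesssim e^{-|j-j'|/2}s_js_{j'}.$$
Hence, for any constants $c_j$,
$$\mathrm{Var}\Big(\sum_{j\le m}c_j\xi_j\Big)\lesssim\sum_{j\le m}c_j^2s_j^2.\tag{14}$$

**Linearization.** Let $H_j=\partial\Psi/\partial\vartheta_j$, evaluated at $\vartheta(0)$. Explicitly,
$$H_0=1,\qquad H_1=\sum_{i=1}^kS_i(0),\qquad H_j=\sum_{i=j}^k(i-j+1)S_i(0)\quad(j\ge2).$$
Since $k\lesssim\log n$, Lemma 1 gives $S_i(0)\asymp e^{\gamma_0i}$. So $0<H_j\lesssim G_j$ for all $j$, and $H_j\asymp G_j$ for $j\ge2$.

Let $\Lambda=\sum_{j=1}^k(k-j+1)|\Delta_j|$. Each exponent in (4) is estimated with error at most $\Lambda$. If $\Lambda\le1$, the inequality $|e^y-1-y|\le y^2$ for $|y|\le1$ gives
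$$\Big|\hat q(\beta)-q(\beta|0)-\sum_jH_j\Delta_j\Big|\le\Lambda\sum_jH_j|\Delta_j|.\tag{15}$$

**Proof of Theorem 1(a).** With $h=h_\circ$ we have $h_j\wedge h\asymp h_j$, so $s_j^2\asymp Mv_j^2$. By (13), (14) and Lemma 2(i),
$$\sum_jH_j\Delta_j=O_P(R_n).$$
The bound $\mathbb E|\xi_j|\lesssim s_j$ also gives
$$\Lambda=O_P((\log n)^3n^{-5\epsilon}),\qquad\sum_jH_j|\Delta_j|=O_P(\sqrt MR_n).$$
So the remainder in (15) is $o_P(R_n)$. All these bounds are uniform over $\mathcal P_n$. ∎

**Upper bound in Theorem 1(c).** The hypothesis gives $\omega=\max(\theta,0)$, and $\theta=\gamma_-$ exactly when $\theta=0$. Hence $e^{-\rho J_*}=n^{-1/\chi}$, and
$$\sum_{j\le J}v_j\asymp\Big(M\sum_{j\le J}v_j^2\Big)^{1/2}\asymp r_n.$$
Now
$$\hat\gamma-\gamma(0)=\sum_{j=2}^J(B_j+\xi_j)+\gamma_J(0)-\gamma(0).$$
The sum of the $B_j$ is $O(r_n+Jn^{-\epsilon}e^{-\rho J_*})=O(r_n)$. The sum of the $\xi_j$ is $O_P(r_n)$ by (14). The last difference is $O(e^{-\rho J_*})$ by Lemma 1. ∎

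## 7. Proof of Theorem 2

We keep the conditioning of Section 6 and start with (b). Replacing $m_*$ by $m$ changes $N$ and $\bar\sigma_n$ by bounded factors only.

**The nonlinear remainder.** We have $s_j\lesssim\sqrt Mv_j+e^{(j-m)/2}N^{-1/2}$. By (13) and Lemma 2(i),(v),
$$\Lambda=O_P\big((\log n)^3n^{-5\epsilon}+(k-m+1)N^{-1/2}\big)=o_P(1),$$
$$\sum_jH_j|\Delta_j|=O_P(\sqrt MR_n+\bar\sigma_n).$$
Lemma 2(iv) gives $(k-m+1)N^{-1/2}\sqrt MR_n=o(\bar\sigma_n)$. Since also $R_n=o(\bar\sigma_n)$, the remainder in (15) is $o_P(\bar\sigma_n)$. The bias is negligible by (13). Therefore
$$\hat q(\beta)-q(\beta|0)=\sum_{j\le m}H_j\xi_j+o_P(\bar\sigma_n).$$

**Passing to one bandwidth.** Let $\xi_j'=\sum_iW_i(h)(V_{ij}-\mathbb E[V_{ij}|X_i])$. If $h_j\ge h$, then $\xi_j'=\xi_j$. If $h_j<h$, then $e^j/(nh^p)\le s_j^2=Mv_j^2$.

Apply (14), and its analogue for $\xi'$, to the indices with $h_j<h$. By Lemma 2(i), the sums of $H_j\xi_j$ and of $H_j\xi_j'$ over these indices are both $O_P(R_n)$. So we may replace every $\xi_j$ by $\xi_j'$.

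**Removing the pilot.** Regard $\vartheta_j$ as a function of $(Q_0,\dots,Q_j)$. With derivatives evaluated at the true quantiles at $x=0$, define
$$V_j^\circ(u)=\sum_l\frac{\partial\vartheta_j}{\partial Q_l}\,A_l(0)\Big(\frac{\mathbf 1\{u<\alpha_l\}}{\alpha_l}-1\Big),\qquad\Xi=\sum_{j\le m}H_jV_j^\circ.$$
By (8) and the Hölder bounds in Lemma 1, the coefficient of $I_l$ in $V_j$ differs from $A_l(0)\,\partial\vartheta_j/\partial Q_l$ by $o(1)$. This holds uniformly in $j\le m$ and $|X|\le h$. By (11), the corresponding indicators differ with conditional probability $o(\alpha_l)$. Hence $\mathrm{Var}(V_j-V_j^\circ(U)\,|\,X)=o(e^j)$, with the same uniformity.

By Minkowski's inequality, (12) and Lemma 2(v), the error made by substituting $V_j^\circ$ for the centred $V_j$ has standard deviation
$$o(1)\,(nh^p)^{-1/2}\sum_{j\le m}G_je^{j/2}=o(\bar\sigma_n).$$
We have proved
$$\hat q(\beta)-q(\beta|0)=\sum_iW_i(h)\,\Xi(U_i)+o_P(\bar\sigma_n).\tag{16}$$

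**The limit.** Define
$$\sigma_n^2=\frac{\|K^*\|_2^2}{g(0)\,nh^p}\int_0^1\Xi(u)^2du.\tag{17}$$
Lemma 2(v) gives $\int\Xi^2\lesssim G_m^2e^m$ and $\sup|\Xi|\lesssim G_me^m$.

For the reverse bound, note that $\Xi$ is constant on each of $(0,\alpha_m)$ and $(\alpha_m,\alpha_{m-1})$. Its two values there differ by
$$\frac{H_mA_m(0)}{S_m(0)\,\alpha_m}\asymp G_me^m.$$
Both intervals have length $\asymp e^{-m}$. So $\int\Xi^2\asymp G_m^2e^m$ and $\sigma_n\asymp\bar\sigma_n$.

Continuity of $g$ at $0$ and Chebyshev's inequality give $\hat\Gamma\to g(0)\Gamma$ and
$$nh^p\sum_iW_i(h)^2\to\|K^*\|_2^2/g(0)$$
in probability. The summands in (16) are conditionally independent and centred, and each is $O(\sigma_nN^{-1/2})=o(\sigma_n)$. Lindeberg's theorem proves the convergence in (b).

Now suppose $\bar\sigma_n=u_nR_n$, and apply Lemma 2 with $J=\lfloor J_*\rfloor$. Part (iv) shows that $N$ is at least a positive power of $n$. Part (i) and (6) give $R_n\gtrsim G_m(nh_m^pe^{-m})^{-1/2}$, so $h^p\lesssim h_m^p/u_n^2\to0$. This completes (b).

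**Part (a).** For $\beta=\tau_i\alpha$ we have $k\le J_*-1$, so $m=m_*=k$. Also,
$$N\asymp nh^p\alpha,\qquad G_k\asymp\alpha^{-\gamma_0}\asymp a(\alpha|0),\qquad R_n(\beta)\asymp R_n(\alpha).$$
So the conditions of (b) hold, and (16) applies. Since $m=k$, the chain rule applied to (4) gives
$$\Xi(u)=a(\beta|0)\big(\mathbf 1\{u<\beta\}/\beta-1\big).$$
By (H2) and (H3), $a(\tau\alpha|0)/a(\alpha|0)\to\tau^{-\gamma_0}$. Moreover,
$$\alpha\,\mathrm{Cov}\Big(\frac{\mathbf 1\{U<\tau\alpha\}}{\tau\alpha},\frac{\mathbf 1\{U<\tau'\alpha\}}{\tau'\alpha}\Big)\to\frac1{\tau\vee\tau'}.$$
The Cramér–Wold device and Lindeberg's theorem give (2).

If $\theta>\gamma_-$, then (6) gives
$$\sqrt{nh^p\alpha}\,\alpha^{\gamma_0}R_n(\alpha)\asymp(h/h_k)^{p/2},\qquad nh^p\alpha\,(h^s\alpha^\lambda)^2\asymp(h/h_k)^{2s+p}.$$
This proves the stated equivalence. ∎

## 8. Lower bounds

We use Le Cam's two-point method [15, Chapter 2]. As in [7, 8], the index is perturbed beyond a threshold. Here the perturbation is also localized in $x$, and in the critical case it acts at all levels at once.

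Let $\gamma_0>-1/2$. Take $J=\lfloor J_*\rfloor$, take $m$ and $M$ as in Lemma 2, and define $h_j,v_j$ accordingly. Let
$$\mathcal J=\{0\}\ \text{ if }\theta<\gamma_-,\qquad\mathcal J=\{0,\dots,m\}\ \text{ if }\theta=\gamma_-,\qquad\mathcal J=\{m\}\ \text{ if }\theta>\gamma_-.$$
Then $|\mathcal J|\le2M$ and $\sum_{j\in\mathcal J}G_jv_j\asymp R_n$. All sums over $j$ below are restricted to $\mathcal J$.

Fix a smooth function $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $|x|\le1/2$ and to $0$ on $|x|\ge1$. For a small constant $c_1>0$, let
$$\varphi_j(x)=c_1v_j\varphi(x/h_j)=c_1e^{-\lambda j}h_j^s\varphi(x/h_j).$$
We define two laws $P_0$ and $P_1$. Under both, $X$ is uniform on $\mathcal X$, $Q(0,x)=0$ and $A(0,x)=1$. The remaining conditional mass $1-\bar\alpha$ is uniform on $[-1,0]$. The tails are given by
$$\partial_t\log A=\gamma_0\ \text{ under }P_0,\qquad\partial_t\log A=\gamma_0+\sum_j\varphi_j(x)\mathbf 1\{t>j\}\ \text{ under }P_1.$$

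**Both laws belong to $\mathcal P_n$.** This is clear for $P_0$. For $P_1$, we first show that
$$\Big\|\sum_jz_jh_j^s\varphi(\cdot/h_j)\Big\|_s\lesssim\max_j|z_j|.\tag{18}$$
The numbers $h_j\le1$ form a geometric sequence with a fixed ratio greater than $1$. So the derivatives of order $<s$ are bounded by geometric series.

If $s$ is an integer, the derivatives of order $s$ of the summands are bounded. They are supported in the annuli $h_j/2\le|x|\le h_j$, which have bounded overlap. If $s$ is not an integer, put $\varsigma=s-\lfloor s\rfloor$. The increments of the top derivatives are then controlled by
$$\sum_j\min(h_j^\varsigma,|x-y|h_j^{\varsigma-1})\lesssim|x-y|^\varsigma.$$
This proves (18).

Under $P_1$, we have $\gamma=\gamma_0+\sum_j\varphi_j$ and $r(t,\cdot)=-\sum_{j\ge t}\varphi_j$. By (7), $v_j\le\min(e^{-\rho j},n^{-5\epsilon})$. Together with (18), this gives
$$\|\gamma-\gamma_0\|_s\lesssim c_1,\qquad\|r(t,\cdot)\|_s\lesssim c_1e^{-\lambda t},\qquad\|r(t,\cdot)\|_\infty\lesssim c_1e^{-\rho t},$$
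and $|\gamma(0)-\gamma_0|\lesssim n^{-5\epsilon}\log n$. So $P_1\in\mathcal P_n$ when $c_1$ is small.

**The laws are close.** Let $d_H$ be the $L^2$ distance between square roots of densities. Let $f_\zeta(y)=(1+\zeta y)_+^{-1-1/\zeta}$, $y>0$, be the standard generalized Pareto density.

On $\zeta>-1/2$, the map $\zeta\mapsto\sqrt{f_\zeta(y)}$ is locally absolutely continuous for each $y$. The Fisher information is $2/((1+\zeta)(1+2\zeta))$ [16]. Integrating the derivative in $L^2$ gives
$$d_H(f_\zeta,f_{\zeta'})\lesssim|\zeta-\zeta'|\qquad(\zeta,\zeta'\ge\gamma_0).$$

Fix $x$, and pass from $P_0$ to $P_1$ by adding the $\varphi_j$ in increasing order of $j$. Adding $\varphi_j$ leaves the conditional law unchanged below $Q(j,x)$. The part above $Q(j,x)$ has mass $\bar\alpha e^{-j}$. Both before and after the addition it is generalized Pareto, with the same location and scale, and its shape changes by $\varphi_j(x)$. By the triangle inequality,
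$$d_H\big(P_0(\cdot|x),P_1(\cdot|x)\big)\lesssim\sum_je^{-j/2}\varphi_j(x).$$
Square this and integrate over $x$. By (6), $e^{-j}v_j^2h_j^p=1/(nM)$, so
$$d_H^2(P_0,P_1)\lesssim\frac{c_1^2}{nM}\sum_{j,j'}\Big(\frac{h_j\wedge h_{j'}}{h_j\vee h_{j'}}\Big)^{p/2}\lesssim\frac{c_1^2|\mathcal J|}{nM}\lesssim\frac{c_1^2}n.$$
For small $c_1$, the total variation distance between $P_0^{\otimes n}$ and $P_1^{\otimes n}$ is therefore at most $\sqrt n\,d_H(P_0,P_1)\le1/2$.

**The targets are far apart.** Since $t_k\ge k+1$ and $e^y-1\ge y$, the two values of $q(\beta|0)$ differ by
$$\int_0^{t_k}e^{\gamma_0t}\Big(\exp\Big\{c_1\sum_jv_j(t-j)_+\Big\}-1\Big)dt\ \ge\ c_1\sum_jv_j\int_j^{k+1}(t-j)e^{\gamma_0t}dt\ \gtrsim\ c_1\sum_jv_jG_j\ \asymp\ c_1R_n.$$
By the total variation bound, every estimator errs by at least half this difference with probability at least $1/4$ under one of the two laws. This proves Theorem 1(b).

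For Theorem 1(c), the hypothesis implies $\gamma_0>-1/2$, because $\theta<1/2$. Take $\beta=n^{-1/\rho}$, so that $m=\lfloor J_*\rfloor$. The two values of $\gamma(0)$ differ by $c_1\sum_{j\in\mathcal J}v_j\asymp c_1r_n$, and the same argument applies. ∎
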